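# The Avalanche Principle from Ptolemy's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Oregón-Reyes's Avalanche Principle for the hyperbolic plane and for CAT(−1) spaces, under the original hypotheses and with slightly better constants. The proof uses Ptolemy's inequality, the convexity of one function of one variable, and a telescoping sum. We also give a shorter proof of his comparison theorem for the tension of a chain, although the Avalanche Principle no longer depends on it.

## 1. Introduction

A *chain* in a metric space is a sequence $x_0,\dots,x_n$ with $n\ge2$. Its *tension* is
$$\tau(x_0,\dots,x_n)=\sum_{j=1}^{n-1}d(x_{j-1},x_{j+1})-\sum_{j=2}^{n-1}d(x_{j-1},x_j)-d(x_0,x_n).$$
A pair $a,b\ge0$ is *good* if $\sinh(a-b)>2\sinh(a/2)$. Its *translation number* $\lambda>1$ is defined by
$$\cosh\left(\tfrac12\log\lambda\right)=\frac{\sinh(a-b)}{2\sinh(a/2)}.$$
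For such a pair, a chain is *$(a,b)$-good* if, for all indices that make sense,
$$d(x_{j-1},x_j)\ge a,\qquad d(x_{j-1},x_{j+1})\ge d(x_{j-1},x_j)+d(x_j,x_{j+1})-2b.$$
The second condition says that the Gromov product $\langle x_{j-1}|x_{j+1}\rangle_{x_j}$ is at most $b$.

**Theorem A (Avalanche Principle).** *Let $(a,b)$ be a good pair with translation number $\lambda$. Every $(a,b)$-good chain in a CAT(−1) space, and in particular in $\mathbb H^2$, satisfies*
$$-2(n-2)\log\left(1+\frac1\lambda\right)\le\tau(x_0,\dots,x_n)\le2(n-2)\log\left(1+\frac1{\lambda-1}\right).$$
*Consequently*
$$|\tau(x_0,\dots,x_n)|\le(n-2)\frac2{\lambda-1}.\tag{1}$$

The *comparison chain* of a good chain is the convex chain $\bar x_0,\dots,\bar x_n$ in $\mathbb H^2$ with the same distances $d(x_{j-1},x_j)$ and $d(x_{j-1},x_{j+1})$. It is constructed in Section 3.

**Theorem B (comparison).** *Every good chain in a CAT(−1) space satisfies*
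$$|\tau(x_0,\dots,x_n)|\le\tau(\bar x_0,\dots,\bar x_n).$$

### Previous results

The Avalanche Principle for matrix products is due to Goldstein and Schlag [GS], with later versions by Duarte and Klein [DK] and others. Inequality (1) and Theorem B are due to Oregón-Reyes [O, Theorems 1.6 and 1.7, Corollary 1.8].

His proof is the only one I know that gives (1) for all good pairs. It deforms a convex chain, one angle at a time, onto a curve of constant curvature. It then pushes that curve to the ideal boundary and computes the limiting tension. Non-convex chains, even in $\mathbb H^2$, require Theorem B and its further deformation arguments.

Sampaio [S, Theorem 3] gave a short proof in strongly hyperbolic spaces under a stronger hypothesis. In a CAT(−1) space, he assumes $a-2b>\log4$ and obtains $|\tau|\le8(n-1)e^{2b-a}$. As he notes, this does not cover all good pairs, for which $a$ can be arbitrarily small.

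### What is new

Section 2 proves Theorem A for all good chains at once, without angles, deformations of chains, or a distinction between convex and non-convex chains. It rests on two observations.

- The tension of four points is controlled by a single cross-ratio, at every scale (Lemma 1).
- After a change of variable, goodness implies a *reversed* triangle inequality, and Ptolemy's inequality passes this to all subchains (Lemmas 2 and 3).

Section 3 proves Theorem B. It keeps the induction of [O], but obtains the hardest inequality from the concavity of one function.

The inequality (3) below goes back to Haantjes in $\mathbb H^2$; see [V], and [MS, Proposition 3.1] for CAT(−1) spaces. The idea of applying Ptolemy's inequality also to complex conjugates is from Nica and Špakula [NS, Proposition 5.2]. The telescoping is as in [O] and [S]. Our change of variable appears in [O], where it parametrizes chains on curves of constant curvature.

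### Standard facts used

Write $s_{xy}=\sinh\frac{d(x,y)}2$ and $c_{xy}=\cosh\frac{d(x,y)}2$. In the upper half-plane, with $^*$ denoting complex conjugation, we have [B, Theorem 7.2.1]
$$s_{xy}=\frac{|x-y|}{2\sqrt{\operatorname{Im}x\,\operatorname{Im}y}},\qquad c_{xy}=\frac{|x-y^*|}{2\sqrt{\operatorname{Im}x\,\operatorname{Im}y}}.\tag{2}$$

We also use the four-point form of the CAT(−1) condition [BH, II.1.10–11], which is trivial for $\mathbb H^2$ itself.

> **Four-point property.** Given $x,y,z,w$ in a CAT(−1) space, there are $x',y',z',w'\in\mathbb H^2$ with the same four side lengths $d(x,y)$, $d(y,z)$, $d(z,w)$, $d(w,x)$, and with $d(x',z')\ge d(x,z)$ and $d(y',w')\ge d(y,w)$.

Section 3 also uses the hyperbolic laws of sines and cosines.

## 2. Proof of the Avalanche Principle

**Lemma 1.** *Any four points of a CAT(−1) space satisfy*
$$s_{xz}s_{yw}\le s_{xw}s_{yz}+s_{xy}s_{zw}.\tag{3}$$
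*If $x\ne z$ and $y\ne w$, then also*
$$\left|e^{-\tau(x,y,z,w)/2}-1\right|\le\frac{s_{xy}s_{zw}}{s_{xz}s_{yw}}.\tag{4}$$

*Proof.* In $\mathbb H^2$, take absolute values in the identity
$$(x-z)(y-w)=(x-w)(y-z)+(x-y)(z-w).$$
By (2), this gives (3). The same identity with $z^*,w^*$ in place of $z,w$ gives
$$c_{xz}c_{yw}\le c_{xw}c_{yz}+s_{xy}s_{zw}.\tag{5}$$
The left sides of (3) and (5) increase with the diagonals, and the right sides involve only the four sides. By the four-point property, both inequalities hold in every CAT(−1) space.

Put $A=\frac12(d(x,z)+d(y,w))$ and $B=\frac12(d(x,w)+d(y,z))$, so that $\tau(x,y,z,w)=2(A-B)$. Adding (3) and (5) gives $\cosh A\le\cosh B+2s_{xy}s_{zw}$. Exchanging $z$ and $w$ exchanges $A$ and $B$, so
$$|\cosh B-\cosh A|\le2s_{xy}s_{zw}.$$
Moreover, $2s_{xz}s_{yw}=\cosh A-\cosh\frac{d(x,z)-d(y,w)}2\le\cosh A-1$. Dividing,
$$\left|\frac{\cosh B-1}{\cosh A-1}-1\right|\le\frac{s_{xy}s_{zw}}{s_{xz}s_{yw}}.$$
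Finally, $e^{-t}(\cosh t-1)=\frac12(1-e^{-t})^2$ increases for $t\ge0$. Hence $e^{B-A}$ lies between $1$ and $\frac{\cosh B-1}{\cosh A-1}$, which proves (4). ∎

Fix a good pair $(a,b)$, and put
$$h=\tfrac12\log\lambda,\qquad k=\frac{\sinh h}{\sinh(a/2)},\qquad F(t)=\operatorname{arsinh}\left(k\sinh\tfrac t2\right).$$
Goodness gives $a>2b$. Since $\cosh h\le\frac{\sinh a}{2\sinh(a/2)}=\cosh(a/2)$, we have $0<k\le1$. Define
$$\delta_{xy}=F(d(x,y)),\qquad\text{so that}\qquad\sinh\delta_{xy}=k\,s_{xy}.$$
Call a chain **taut** if consecutive points are distinct and every three consecutive points $x,y,z$ satisfy
$$\delta_{xz}\ge\delta_{xy}+\delta_{yz}.$$

**Lemma 2.** *An $(a,b)$-good chain is taut, and $\delta_{xy}\ge h$ for consecutive points $x,y$.*

*Proof.* We have $F(a)=h$. Also $F(2a-2b)=2h$, because $k\sinh(a-b)=2\sinh h\cosh h$. The function $F$ is increasing, and it is convex on $[0,\infty)$ because
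$$4F'(t)^2=1-\frac{1-k^2}{1+k^2\sinh^2(t/2)}$$
is nondecreasing. Since $a>2b$, the expression $F(p+q-2b)-F(p)-F(q)$ is therefore nondecreasing in each of $p,q\ge a$. It vanishes at $p=q=a$, so it is nonnegative. Now take $p,q$ to be consecutive edge lengths of the chain. ∎

**Lemma 3.** *Every subchain (that is, subsequence) of a taut chain is taut.*

*Proof.* Let $x,y,z,w$ be taut, and put $p=\delta_{xz}$, $q=\delta_{yz}>0$ and $r=\delta_{zw}$. Then $\delta_{yw}\ge q+r$ and $\delta_{xy}\le p-q$. Multiplying (3) by $k^2$ gives
$$\sinh\delta_{xw}\,\sinh q\ \ge\ \sinh p\,\sinh(q+r)-\sinh(p-q)\sinh r\ =\ \sinh(p+r)\sinh q.$$
Thus $x,z,w$ is taut. By reversing the chain, so is $x,y,w$.

When one point is deleted from a taut chain, each new consecutive triple has one of these two forms. So deleting points one at a time preserves tautness. ∎

**Proof of Theorem A.** The tension telescopes:
$$\tau(x_0,\dots,x_n)=\sum_{j=2}^{n-1}\tau(x_0,x_{j-1},x_j,x_{j+1}).\tag{6}$$
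By Lemmas 2 and 3, each quadruple $(x,y,z,w)=(x_0,x_{j-1},x_j,x_{j+1})$ is taut and has $\delta_{yz}\ge h$. Since $\sinh(u+v)\ge e^v\sinh u$ for $u,v\ge0$, inequality (4) gives
$$\left|e^{-\tau(x,y,z,w)/2}-1\right|\le\frac{\sinh\delta_{xy}}{\sinh\delta_{xz}}\cdot\frac{\sinh\delta_{zw}}{\sinh\delta_{yw}}\le e^{-2\delta_{yz}}\le\frac1\lambda.$$
So each of the $n-2$ terms of (6) lies between $-2\log(1+\frac1\lambda)$ and $-2\log(1-\frac1\lambda)=2\log(1+\frac1{\lambda-1})$. Summing proves the two-sided bound, and (1) follows from $\log(1+t)\le t$. ∎

**Remark (matrices).** Let $0<\varepsilon\le1$ and $0<4\kappa<\varepsilon^2$. Suppose that $A_1,\dots,A_n\in\mathrm{SL}_2(\mathbb R)$ satisfy $\|A_j\|^2\ge1/\kappa$ and $\|A_jA_{j-1}\|\ge\varepsilon\|A_j\|\|A_{j-1}\|$. As in [O], put $x_0=i$, $x_j=A_n\cdots A_{n-j+1}i$, $a=-\log\kappa$ and $b=-\log\varepsilon$. Then
$$\frac{\sinh(a-b)}{\sinh(a/2)}\ge e^{a/2-b}=\frac{\varepsilon}{\sqrt\kappa}>2.$$
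So $(a,b)$ is good, and $\lambda+3\ge(\lambda^{1/2}+\lambda^{-1/2})^2\ge\varepsilon^2/\kappa$. Since $d(Ai,i)=2\log\|A\|$, the chain is $(a,b)$-good, and (1) yields
$$\left|\log\|A_n\cdots A_1\|+\sum_{j=2}^{n-1}\log\|A_j\|-\sum_{j=2}^{n}\log\|A_jA_{j-1}\|\right|\le\frac{(n-2)\kappa}{\varepsilon^2-4\kappa}.$$

## 3. Proof of the comparison theorem

We prove Theorem B for all taut chains. Write $\angle xyz\in[0,\pi]$ for the angle at $y$ in $\mathbb H^2$. A taut triple $x,y,z$ satisfies
$$d(x,z)>\max\{d(x,y),d(y,z)\}.\tag{7}$$
In $\mathbb H^2$, this forces the angles at $x$ and $z$ to be acute.

Consider a hyperbolic triangle with two fixed sides $P,Q>0$ enclosing an angle $t$. Let $C(t)$ be the third side, and let $\beta_P,\beta_Q$ be the angles it makes with the sides $P,Q$. Differentiating the law of cosines and using the law of sines gives
$$C'=\frac{\sinh P\sinh Q\sin t}{\sinh C}=\sinh P\sin\beta_P=\sinh Q\sin\beta_Q.\tag{8}$$
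Differentiating again and using the second law of cosines gives
$$\frac{C''\sinh C}{\sinh P\sinh Q}=\cos t-\sin\beta_P\sin\beta_Q\cosh C=-\cos\beta_P\cos\beta_Q.\tag{9}$$

Call a chain in $\mathbb H^2$ **left** if, for every three consecutive points $x,y,z$, the point $z$ lies in the closed half-plane to the left of the oriented line $xy$. This condition on a triple is invariant under cyclic permutation.

Given a taut chain in any metric space, there is a left chain with the same distances $d(x_{j-1},x_j)$ and $d(x_{j-1},x_{j+1})$, obtained by placing the points one at a time. It is taut, and unique up to isometry. By Lemma 4(a) below, all its vertices lie weakly to the left of each side $\bar x_j\bar x_{j+1}$ and of $\bar x_n\bar x_0$. So it is convex, and it is the comparison chain.

To *open* an angle of a left chain means to increase it, up to at most $\pi$, while keeping the chain left and fixing the edge lengths and the other angles. Opening preserves tautness. Reversing a left chain and reflecting it gives a left chain, so each statement below has a mirror version.

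**Lemma 4.**

(a) *Every subchain of a taut left chain is left.*

(b) *If $x,y,z,w$ is taut and left, then $\angle xzw=\angle yzw-\angle yzx$.*

(c) *For such a quadruple, opening the angle at $y$ does not decrease $d(x,w)-d(x,z)$. In particular, it does not decrease $d(x,w)$.*

*Proof.* Let $x,y,z,w$ be taut and left. Both $x$ and $w$ lie weakly to the left of the line $yz$. Suppose that $\angle yzw\le\angle yzx$. Then we can open the angle at $z$ until $w$ lies on the ray from $z$ through $x$. At that moment $d(x,w)=|d(x,z)-d(z,w)|$. This contradicts (7), since $x,z,w$ is taut by Lemma 3.

So the rays from $z$ through $y$, $x$ and $w$ occur in this order in the left half-plane. This proves (b) and shows that $x,z,w$ is left. By mirror symmetry, $x,y,w$ is left. Deleting points one at a time gives (a).

For (c) we use the computation of [O, Section 3]. Fix $y,z,w$ and rotate $x$ about $y$. By the mirror version of (b), the angles $t=\angle xyz$ and $\angle xyw$ differ by a constant. So (8) gives
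$$\frac{d}{dt}\bigl(d(x,w)-d(x,z)\bigr)=\sinh d(x,y)\,\bigl(\sin\angle yxw-\sin\angle yxz\bigr).$$
The triples $x,y,z$ and $x,y,w$ and $x,z,w$ remain taut and left throughout. Hence $0\le\angle yxz\le\angle yxw<\pi/2$, and the derivative is nonnegative. ∎

**Lemma 5.** *A taut chain $x,y,z,w$ in a CAT(−1) space satisfies*
$$d(\bar x,\bar w)\le d(x,w),\tag{10}$$
$$d(\bar x,\bar w)+d(x,w)\le2\bigl(d(x,z)+d(y,w)-d(y,z)\bigr).\tag{11}$$
*Equivalently, $|\tau(x,y,z,w)|\le\tau(\bar x,\bar y,\bar z,\bar w)$.*

*Proof of (10).* Take $x',y',z',w'$ from the four-point property. Fold $\mathbb H^2$ along the line $y'z'$ onto its left half-plane. This does not increase $d(x',w')$, and it preserves the other five distances.

The result is a left chain with the same edge lengths as $\bar x,\bar y,\bar z,\bar w$ and with angles at least as large. It is therefore obtained from the comparison chain by opening the two angles in turn. Lemma 4(c) and its mirror version give (10).

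*Proof of (11).* Let $\hat w$ be the reflection of $\bar w$ in the line $L$ through $\bar y$ and $\bar z$. Choose a point $\bar m\in[\bar x,\hat w]\cap L$. It also lies on the segment from $\bar w$ to the reflection of $\bar x$. So, after reversing the chain if necessary, we may assume that $\bar m$ lies on the ray from $\bar y$ through $\bar z$.

Put $\alpha=\angle\bar y\bar z\bar x$ and $\gamma=\angle\bar y\bar z\bar w$. Define $C(t)$ as above with $P=d(x,z)$ and $Q=d(z,w)$, and extend it by $C(t)=P+Q$ for $t\ge\pi$. By Lemma 4(b),
$$d(\bar x,\bar w)=C(\gamma-\alpha).$$
We claim that
$$d(x,w)\le C(\gamma+\alpha).$$
If $\gamma+\alpha\ge\pi$, this is the triangle inequality. Otherwise, the sector of angle $\gamma+\alpha$ at $\bar z$ between $\bar x$ and $\hat w$ is convex, so it contains $\bar m$. It meets $L$ only in the ray from $\bar z$ through $\bar y$, and hence $\bar m\in[\bar y,\bar z]$. Let $m\in[y,z]$ be the corresponding point. The CAT(−1) inequality in the triangles $xyz$ and $yzw$ now gives the claim:
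$$d(x,w)\le d(x,m)+d(m,w)\le d(\bar x,\bar m)+d(\bar m,\bar w)=d(\bar x,\hat w)=C(\gamma+\alpha).$$

For $\gamma-\alpha\le t\le\pi$, Lemma 3 and (7) give $C(t)\ge d(\bar x,\bar w)>\max\{P,Q\}$. So $\beta_P$ and $\beta_Q$ are acute, and $C''\le0$ by (9). Since $C'(\pi)=0$, the function $C$ is concave on $[\gamma-\alpha,\infty)$. Therefore
$$d(\bar x,\bar w)+d(x,w)\le C(\gamma-\alpha)+C(\gamma+\alpha)\le2C(\gamma).$$

Finally, since $P>d(y,z)$, we can extend $[\bar z,\bar y]$ beyond $\bar y$ to a point $v$ with $d(\bar z,v)=P$. Then
$$C(\gamma)=d(v,\bar w)\le d(v,\bar y)+d(\bar y,\bar w)=d(x,z)-d(y,z)+d(y,w).$$
This proves (11). ∎

**Proof of Theorem B.** We follow the induction of [O]. The case $n=2$ is trivial, and $n=3$ is Lemma 5. For $n\ge4$, identity (6) gives
$$\tau(x_0,\dots,x_n)=\tau(x_0,x_1,x_2,x_3)+\tau(x_0,x_2,\dots,x_n),$$
and likewise for the comparison chain. Lemma 5 bounds the first term, so it remains to bound the second.

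By Lemmas 3 and 4(a), the chain $x_0,x_2,\dots,x_n$ is taut, and $\bar x_0,\bar x_2,\dots,\bar x_n$ is taut and left. They have the same edge lengths. They also have the same distances between points two steps apart, except that $d(x_0,x_3)\ge d(\bar x_0,\bar x_3)$ by (10). So the comparison chain of the former is a chain $v,\bar x_2,\dots,\bar x_n$ obtained from the latter by opening the angle at $\bar x_2$.

The tension of this chain equals $d(v,\bar x_3)-d(v,\bar x_n)$ plus terms independent of $v$. The induction hypothesis and Lemma 4(c), applied to $\bar x_0,\bar x_2,\bar x_3,\bar x_n$, therefore give
$$|\tau(x_0,x_2,\dots,x_n)|\le\tau(v,\bar x_2,\dots,\bar x_n)\le\tau(\bar x_0,\bar x_2,\dots,\bar x_n).$$
Adding the two bounds completes the proof. ∎
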